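\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm}
\title{Nil groups from the vertices and edges of a line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bfK}{{\mathbf K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\Gamma}}
\newcommand{\go}{{\Gamma_0}}
\newcommand{\half}{{\tfrac12}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\dq}{/\!\!/}
\newcommand{\pt}{{\mathrm{pt}}}
\newcommand{\fin}{{\mathrm{fin}}}
\newcommand{\cfin}{{\mathrm{cfin}}}
\newcommand{\vc}{{\mathrm{vc}}}
\newcommand{\all}{{\mathrm{all}}}
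\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{localization}{Localization Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Davis computed relative terms of the Farrell--Jones assembly map for $\Z^n$ and for groups mapping onto the infinite dihedral group. We give a short proof of both computations, by applying the localization theorem to the poset of vertices and edges of a line. The method also proves, without controlled topology, the two theorems of Quinn that Davis assumes in his applications.
\end{abstract}

\maketitle

\section{Statement of Results}

Throughout, $R$ is any unital ring, $q$ is any integer, and $K$-theory is nonconnective. An automorphism $\alpha$ of a ring $A$ determines a twisted polynomial ring $A_\alpha[t]$, in which $tx=\alpha(x)t$. Evaluation at $t=0$ defines
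$$
NK_q(A,\alpha)=\ker\bigl(K_q(A_\alpha[t])\to K_q(A)\bigr),
$$
and we omit $\alpha$ when it is the identity.

Write $H^G_*(-;\bfK)$ for the Davis--L\"uck homology theory \cite{DL}, whose value on $G/L$ is $K_*(RL)$. Relative groups $H^G_*(X,Y;\bfK)$ are taken with respect to a map $Y\to X$, not necessarily an inclusion. For a family $\cF$ of subgroups, $E_\cF$ is a $G$-CW-complex whose $L$-fixed set is contractible if $L\in\cF$ and empty otherwise. The symbols $1$, $\fin$, $\cfin$, $\vc$ and $\all$ stand for the families of trivial, finite, cyclic or finite, virtually cyclic, and all subgroups. For a homomorphism $\varphi$, the family $\varphi^*\cF$ consists of the subgroups with image in $\cF$.

We prove the two main theorems of Davis's note \cite[Theorems 1 and 5]{D}.

\begin{theorem}\label{Zn}
If $\cM$ is the set of maximal infinite cyclic subgroups of $\Z^n$, then
$$
H^{\Z^n}_q(E_\vc,E_1;\bfK)\cong\bigoplus_{C\in\cM}\ \bigoplus_{i=0}^{n-1}2\binom{n-1}{i}NK_{q-i}R .
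$$
\end{theorem}

Here an integer in front of a group means a direct sum of that many copies. Put $D_\infty=\langle a,b\mid a^2=b^2=1\rangle$.

\begin{theorem}\label{dihedral}
Suppose $\varphi:\g\to D_\infty$ is onto with kernel $F$, and $\alpha:RF\to RF$ is conjugation by an element $\hat t$ of $\varphi^{-1}(ab)$. Then
$$
H^\g_q(E_{\varphi^*\cfin},E_{\varphi^*\fin};\bfK)\cong NK_q(RF,\alpha).
$$
\end{theorem}

In \cite{D} both theorems rest on a comparison of the assembly map with Waldhausen's homotopy cartesian squares \cite{W} and their nonconnective versions. Davis, Quinn and Reich \cite{DQR} write this comparison out in full. For groups mapping onto $\Z$ one can instead quote the twisted Bass--Heller--Swan theorem of L\"uck--Steimle \cite{LS} or Kirstein--Kremer \cite{KK}. Theorem \ref{dihedral} then takes four further steps in \cite{D}: an auxiliary spectrum over the orbit category, a join model for $E_\cfin$, the action of a reflection on the two Nil summands, and a spectral sequence.

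We use none of these, and we assume no form of the Bass--Heller--Swan theorem. Instead we take the poset of vertices and edges of a line as a coefficient system. Each of its arrows points left or right. Inverting the arrows of one kind produces a twisted polynomial ring, and inverting both kinds produces the group ring. The one computation is that the cones of the two kinds are orthogonal. It is made before dividing by the group, so a reflection simply exchanges left and right.

The proofs of Theorems \ref{Zn} and \ref{dihedral} occupy Sections \ref{sec:nk}--\ref{sec:dihedral}. Section \ref{sec:quinn} is not needed for them. It uses the same poset to prove two results that \cite{D} imports from controlled topology.

\begin{theorem}[Quinn]\label{quinn}
With notation as above,
\begin{enumerate}
\item $H^{\Z^n}_*(E_\all,E_\vc;\bfK)=0$,
\item $H^\g_*(E_\all,E_{\varphi^*\cfin};\bfK)=0$.
\end{enumerate}
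\end{theorem}

For (1) see \cite{Q}; we know of no earlier proof that avoids controlled methods. For (2) there is a controlled proof in \cite{DQR} and an algebraic one by Davis, Khan and Ranicki \cite{DKR}.

\begin{corollary}\label{cor}
There are isomorphisms
\begin{gather*}
K_qR[\Z^n]\cong\bigoplus_{i=0}^n\binom ni K_{q-i}R\ \oplus\ \bigoplus_{C\in\cM}\ \bigoplus_{i=0}^{n-1}2\binom{n-1}{i}NK_{q-i}R,\\
H^\g_q(E_\all,E_{\varphi^*\fin};\bfK)\cong NK_q(RF,\alpha).
\end{gather*}
\end{corollary}

The first is \cite[Corollary 2]{D}. The second becomes \cite[Corollary 6]{D} once its left side is identified with Waldhausen's Nil group \cite[Lemma 3.1]{DQR}. We neither use nor reprove that identification.

\section{NK-groups and relative homology}\label{sec:nk}

\subsection*{Coefficients}
A \emph{stable category} will mean a small, idempotent complete, stable $\infty$-category, and $\hom$ denotes its mapping spectra. Two subcategories are \emph{orthogonal} if $\hom$ vanishes between them in both directions. A sequence $\cA\to\cB\to\cC$ is \emph{exact} if $\cA$ is a thick subcategory of $\cB$ and $\cC$ is the idempotent completion of $\cB/\cA$. We quote one theorem about $K$-theory; see \cite{S} and \cite[Section 9]{BGT}.

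\begin{localization}
$K$-theory carries exact sequences of stable categories to cofiber sequences of spectra, and it commutes with filtered colimits.
\end{localization}

For a small category $Q$, let $\st Q$ be the category of compact presheaves of spectra on $Q$. It is generated by the objects $p$ of $Q$, with $\hom(p,M)=M(p)$, and exact functors out of $\st Q$ are the same as functors out of $Q$. Hence $\st-$ preserves homotopy colimits, turns products into tensor products, and turns inverting a set of arrows into dividing by their cones. The category $\Perf R\otimes\st Q$ consists of the perfect complexes over the linearization $R[Q]$.

A \emph{$G$-category} is a stable category $\cC$ with an action of $G$. Its homotopy orbits $\cC_{hG}$ form the crossed product, which is generated by the objects of $\cC$ and has mapping spectra $\bigoplus_g\hom(gx,y)$. If $Q$ is a $G$-poset, then $\st Q_{hG}=\st{Q\dq G}$, where $Q\dq G$ has the objects of $Q$ and a morphism $p\to p'$ is a $g\in G$ with $gp\le p'$.

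A $G$-category $\cC$ defines a functor on $G$-sets
$$
S\longmapsto K\bigl(\Perf R\otimes(\st S\otimes\cC)_{hG}\bigr),
$$
and so, by \cite{DL}, a homology theory $H^G_*(-;\cC)$. For $\cC=\st Q$ the functor is $S\mapsto K(R[(S\times Q)\dq G])$, and we write $H^G_*(-;Q)$. The case $Q=\pt$ is $H^G_*(-;\bfK)$. These are the standard coefficients for the Farrell--Jones conjecture; see \cite[Section 1]{BKW}. They have two formal properties.

\begin{enumerate}
\item[(A)] An exact sequence of $G$-categories gives a long exact sequence in homology, and homology commutes with filtered colimits of $G$-categories. Indeed, tensor products and homotopy orbits preserve colimits, including quotients, and the formulas for their mapping spectra show that they preserve full embeddings. So the Localization Theorem applies on each orbit.

\item[(B)] Call $\cC$ \emph{induced} from an $L$-invariant thick subcategory $\cD$ if the translates $g\cD$, for $gL\in G/L$, are pairwise orthogonal and generate $\cC$. Then $(\st S\otimes\cC)_{hG}=(\st S\otimes\cD)_{hL}$ naturally in $S$, so
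$$
H^G_*(X;\cC)=H^L_*(X;\cD).
$$
In particular, $H^G_*(X,Y;\cC)=0$ if $Y\to X$ is an $L$-homotopy equivalence.
\end{enumerate}

The next lemma is the familiar fact about triangular matrices. Let $Q^\delta$ denote $Q$ with the discrete order.

\begin{lemma}\label{triangular}
If a $G$-poset $Q$ has a strictly increasing $G$-invariant function to $\Z$, then $H^G_*(X;Q^\delta)\to H^G_*(X;Q)$ is an isomorphism.
\end{lemma}

\begin{proof}
By (A) we may assume that the function takes finitely many values. Let $Q'$ be its lowest level and $Q''$ the complement. No arrow goes from $Q''$ to $Q'$, so $\st{Q''}\to\st Q/\st{Q'}$ is an equivalence. Thus $H^G_*(X;Q)=H^G_*(X;Q')\oplus H^G_*(X;Q'')$. Induct on the number of levels.
\end{proof}

\subsection*{The line}
Let $D_\infty$ act on $\R$ by $a(x)=-x$ and $b(x)=1-x$, so that $ab(x)=x-1$. Let $P$ be the $D_\infty$-poset $\half\Z$ in which $v<v\pm\half$ for each integer $v$:
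$$
\cdots\longleftarrow-1\longrightarrow-\half\longleftarrow0\longrightarrow\half\longleftarrow1\longrightarrow\cdots
$$
Put $P_+=(\Z,\le)$ and $P_-=(\Z,\ge)$. Rounding up is a functor $P\to P_+$ and rounding down is a functor $P\to P_-$. Both commute with translations. Let $\cN_\pm\subset\st P$ be the thick subcategory generated by the cones of the arrows $v\to v\mp\half$, for $v\in\Z$. Translations preserve $\cN_+$ and $\cN_-$, and reflections exchange them.

\begin{lemma}\label{line}
The categories $\cN_+$ and $\cN_-$ are orthogonal, and the following sequences are exact:
$$
\cN_\pm\to\st P\to\st{P_\pm},\qquad\qquad\cN_+\oplus\cN_-\to\st P\to\st\pt .
$$
\end{lemma}

\begin{proof}
The presheaf $M=\cone(w\to w-\half)$ is the sphere spectrum at $w-\half$ and at $w-1$, with the identity map between them, and is zero elsewhere. So $M(v+\half)\to M(v)$ is an equivalence for every integer $v$. The fiber of this map is $\hom(\cone(v\to v+\half),M)$. Hence $\hom(\cN_-,\cN_+)=0$, and a reflection gives $\hom(\cN_+,\cN_-)=0$.

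The $\infty$-categories $P$ and $P_\pm$ are free on linear graphs, and inverting edges of such a graph amounts to contracting them. Contracting the arrows of $P$ that point left gives $P_+$. Contracting those that point right gives $P_-$. Contracting all of them gives a point. This proves exactness.
\end{proof}

\begin{lemma}\label{key}
Let $G$ act on $\R$ through a homomorphism $\varphi:G\to D_\infty$, and let $G_0$ be the subgroup acting by translations. Let $X$ be a $G$-CW-complex.
\begin{enumerate}
\item If $G=G_0$, the maps $P_\pm\to\pt$ induce an isomorphism
$$
\bigoplus_\pm H^G_q(X,X\times\R;P_\pm)\cong H^G_q(X,X\times\R;\bfK).
$$
\item If $G\ne G_0$, there is an isomorphism, natural in $X$,
$$
H^G_q(X,X\times\R;\bfK)\cong H^{G_0}_q(X,X\times\R;P_+).
$$
\item Suppose $\varphi(\hat t)=ab$. Let $F=\ker\varphi$ and $\alpha(x)=\hat tx\hat t^{-1}$. Then $H^{G_0}_q(\pt;P_\pm)=K_q(RF_{\alpha^{\pm1}}[t])$, and the map to the relative group restricts to an isomorphism
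$$
NK_q(RF,\alpha^{\pm1})\cong H^{G_0}_q(\pt,\R;P_\pm).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T^G_*(\cC)=H^G_*(X,X\times\R;\cC)$. The stabilizer $L$ of an element of $P$ fixes a point of $\R$, so $X\times\R\to X$ is an $L$-homotopy equivalence. By (B), $T^G_*(P^\delta)=0$. Lemma \ref{triangular}, applied to the function that is $0$ on integers and $1$ on the other elements, gives $T^G_*(P)=0$. The same holds for $G_0$. So the boundary maps of the sequences in Lemma \ref{line} are isomorphisms
$$
T^{G_0}_q(P_\pm)\cong T^{G_0}_{q-1}(\cN_\pm),\qquad\qquad T^G_q(\pt)\cong T^G_{q-1}(\cN_+\oplus\cN_-).
$$
If $G=G_0$, each sequence $\cN_\pm\to\st P\to\st{P_\pm}$ maps to the remaining one, and (1) follows by naturality. If $G\ne G_0$, then $\cN_+\oplus\cN_-$ is induced from the $G_0$-category $\cN_+$, and (2) follows from (B).

For (3), note that $P_+^\delta=G_0/F$ and consider the square
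$$
\begin{CD}
H^{G_0}_q(\R;P_+^\delta)@>>>H^{G_0}_q(\R;P_+)\\
@VVV@VVV\\
H^{G_0}_q(\pt;P_+^\delta)@>>>H^{G_0}_q(\pt;P_+).
\end{CD}
$$
The left map is an isomorphism by (B), since $\R$ is $F$-contractible. The top map is an isomorphism because every cell of $\R$ has stabilizer $F$, and Lemma \ref{triangular} applies to the trivial action of $F$ on $P_+$. This identifies the right map with the bottom map.

All objects of $P_+\dq G_0$ are isomorphic, and the endomorphisms of $0$ form the monoid $\coprod_{k\ge0}F\hat t^k$. The bottom map is therefore the split injection $K_q(RF)\to K_q(RF_\alpha[t])$, whose image has complement $NK_q(RF,\alpha)$. The exact sequence of the pair $(\pt,\R)$ now gives (3) for $P_+$. For $P_-$, replace $\hat t$ by $\hat t^{-1}$.
\end{proof}

\begin{remark}
Parts (1) and (3) together are the twisted Bass--Heller--Swan theorem, in the form proved in \cite{LS}. The quotient of $P$ by the translations is the Kronecker quiver, which is Beilinson's model \cite{B} of the projective line. So this half of the lemma descends from Quillen's projective line argument \cite{G}. The splitting of a kernel into two Nil categories goes back to Waldhausen \cite{W}; for stable categories see Land--Tamme \cite{LT} and Kirstein--Kremer \cite{KK}. What we gain by staying on the line is that no map has to be identified with an assembly map, and that reflections need no separate argument.
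\end{remark}

\section{Proof of Theorem \ref{Zn}}\label{sec:Zn}

The reduction to rank one is geometric and follows \cite{D}; see also \cite{LW}.

\begin{proof}
Let $G=\Z^n$ act by translations on $E_1=\R^n$. For $C\in\cM$ put $E_C=\R^n/(C\otimes\R)$. Glue the mapping cylinders of all the projections $E_1\to E_C$ along $E_1$. The result is contractible. A nontrivial cyclic subgroup lies in exactly one $C$ and has fixed set $E_C$, and a noncyclic subgroup has no fixed point. So we have built $E_\vc$, and
$$
H^G_q(E_\vc,E_1;\bfK)=\bigoplus_{C\in\cM}H^G_q(E_C,E_1;\bfK).
$$

Fix $C$ and choose a complement, $G=A\times C$. Then $(E_C,E_1)=EA\times(\pt,\R)$. For a free $A$-set $U$ and a $C$-set $S$, the projection
$$
(U\times S)\dq G\longrightarrow U/A\times(S\dq C)
$$
is an equivalence of groupoids, natural in $U$ and $S$. Apply $K(R[-])$ and take homotopy colimits in both variables. We find that $H^G_*(E_C,E_1;\bfK)$ is the homology of the torus $BA$ with coefficients in a spectrum whose homotopy groups are $H^C_*(\pt,\R;\bfK)$. By Lemma \ref{key}(1) and (3), these groups are $2NK_*R$. Since $BA_+$ is stably a wedge of spheres, $\binom{n-1}{i}$ of them of dimension $i$, the theorem follows.
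\end{proof}

\begin{remark}\label{split}
Lemma \ref{key} also shows that $K_*(RC)\to H^C_*(\pt,\R;\bfK)$ has a section, induced by the two inclusions $R[t]\to RC$. The stable splitting of the torus turns it into a section of $H^G_q(E_C;\bfK)\to H^G_q(E_C,E_1;\bfK)$. Summing over $C$ splits the exact sequence of the pair:
$$
H^G_q(E_\vc;\bfK)\cong H^G_q(E_1;\bfK)\oplus H^G_q(E_\vc,E_1;\bfK).
$$
\end{remark}

\section{Proof of Theorem \ref{dihedral}}\label{sec:dihedral}

\begin{proof}
Let $X$ be any model for $E_{\varphi^*\cfin}$, and put $\go=\varphi^{-1}\langle ab\rangle$. A subgroup of $\g$ fixes a point of $\R$ exactly when its image in $D_\infty$ is finite, and its fixed set is then contractible. So $X\times\R$ is a model for $E_{\varphi^*\fin}$. Also $X$ is $\go$-contractible, because $\go\in\varphi^*\cfin$. Therefore
\begin{align*}
H^\g_q(E_{\varphi^*\cfin},E_{\varphi^*\fin};\bfK)&=H^\g_q(X,X\times\R;\bfK)\\
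&\cong H^\go_q(X,X\times\R;P_+)&&\text{by Lemma \ref{key}(2)}\\
&\cong H^\go_q(\pt,\R;P_+)\\
&\cong NK_q(RF,\alpha)&&\text{by Lemma \ref{key}(3).}\qedhere
\end{align*}
\end{proof}

\section{Quinn's Theorems}\label{sec:quinn}

\begin{proof}[Proof of Theorem \ref{quinn}(2)]
Let $X=E_{\varphi^*\cfin}$. The map $X\to\pt$ is a $\go$-homotopy equivalence, so by Lemma \ref{key}(2) it induces an isomorphism $H^\g_*(X,X\times\R;\bfK)\cong H^\g_*(\pt,\R;\bfK)$. The map $X\times\R\to\R$ is a $\g$-homotopy equivalence, both spaces being models for $E_{\varphi^*\fin}$. Apply the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quinn}(1)]
There is nothing to prove for $n\le1$. Let $G=\Z^n$ with $n\ge2$, let $\cF$ be the family of subgroups of rank less than $n$, and now write
$$
T_*(\cC)=H^G_*(\pt,E_\cF;\cC).
$$
The transitivity principle \cite[Theorem A.10]{FJ} says that for families $\cG\subset\cF$ one has $H^G_*(E_\cF,E_\cG;\bfK)=0$, provided $H^L_*(\pt,E_\cG;\bfK)=0$ for all $L\in\cF$. By this principle and induction on $n$, it suffices to show that $T_*(\pt)=0$. By (B), $T_*$ vanishes on every category induced from a subgroup in $\cF$.

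\smallskip\noindent\emph{Step 1: residues.}
For an epimorphism $\lambda:G\to\Z$, let $\cP_\lambda$ be $\st{P_+}$ with $G$ translating through $\lambda$. The presheaf $S_i=\cone(i-1\to i)$ is the sphere spectrum at $i$ and zero elsewhere. Let $\cS_\lambda$ be the thick subcategory generated by the $S_i$. Tensoring the exact sequence $\cS_\lambda\to\cP_\lambda\to\st\pt$ with a $G$-category $\cC$ gives a boundary map
$$
\partial_\lambda:T_q(\cC)\to T_{q-1}(\cS_\lambda\otimes\cC).
$$
Up to the order of the tensor factors, $\partial_\lambda\partial_\mu=\pm\partial_\mu\partial_\lambda$, since these are the two double boundary maps of a $3\times3$ diagram of cofiber sequences.

We claim that
\begin{equation}\label{inj}
\ker\partial_\lambda\cap\ker\partial_{-\lambda}=0.
\end{equation}
Let $G$ translate $P$ through $\lambda$. As in Lemma \ref{triangular}, $\st P\otimes\cC$ is an extension of $\st{\Z+\half}\otimes\cC$ by $\st\Z\otimes\cC$, and both are induced from $\ker\lambda$. So $T_*(\st P\otimes\cC)=0$, and the boundary map
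$$
T_q(\cC)\to T_{q-1}(\cN_-\otimes\cC)\oplus T_{q-1}(\cN_+\otimes\cC)
$$
is an isomorphism. By Lemma \ref{line}, $\st P\to\st{P_+}$ kills $\cN_+$ and restricts to an equivalence $\cN_-\simeq\cS_\lambda$. This identifies the first component with $\partial_\lambda$. In the same way $P_-$ identifies the second with $\partial_{-\lambda}$, proving \eqref{inj}.

\smallskip\noindent\emph{Step 2: shears.}
Fix $\xi\in T_q(\pt)$. For an epimorphism $(\lambda,\mu):G\to\Z^2$, put
$$
r(\lambda,\mu)=\partial_\lambda\partial_\mu\xi\in T_{q-2}(\cS_\lambda\otimes\cS_\mu).
$$
The category $\cS_\lambda\otimes\cS_\mu\subset\st{P_+\times P_+}$ is generated by the presheaves $S_x=S_i\otimes S_j$, concentrated at the points $x=(i,j)$ of $\Z^2$. Since $\hom(S_i,M)$ is the fiber of $M(i)\to M(i-1)$,
\begin{equation}\label{range}
\hom(S_x,S_y)=0\quad\text{unless}\quad x-y\in\{0,1\}^2.
\end{equation}

The shear $s(i,j)=(i+j,j)$ preserves the order of $P_+\times P_+$ and carries the action through $(\lambda-\mu,\mu)$ to the action through $(\lambda,\mu)$. Restriction of presheaves along $s$ sends $S_x$ to $S_{s^{-1}x}$, and it sends $i\otimes S_j$ to $(i-j)\otimes S_j$. We get a map of exact sequences of $G$-categories
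$$
\begin{CD}
\cS_\lambda\otimes\cS_\mu@>>>\cP_\lambda\otimes\cS_\mu@>>>\cS_\mu\\
@Vs^*VV@Vs^*VV@|\\
\cS_{\lambda-\mu}\otimes\cS_\mu@>>>\cP_{\lambda-\mu}\otimes\cS_\mu@>>>\cS_\mu .
\end{CD}
$$
The right square commutes because the quotient functors take the colimit along each row $P_+\times\{j\}$, and $s$ maps each row isomorphically to itself. Hence $s^*r(\lambda,\mu)=r(\lambda-\mu,\mu)$. By symmetry, restriction along the shear $(i,j)\mapsto(i,i+j)$ sends $r(\lambda,\mu)$ to $\pm r(\lambda,\mu-\lambda)$.

If both images vanish, then
\begin{align*}
\partial_{\lambda-\mu}\,r(\lambda,\mu)&=\pm\partial_\lambda\,r(\lambda-\mu,\mu)=0,\\
\partial_{\mu-\lambda}\,r(\lambda,\mu)&=\pm\partial_\mu\,r(\lambda,\mu-\lambda)=0,
\end{align*}
and $r(\lambda,\mu)=0$ by \eqref{inj}. So a nonzero $r(\lambda,\mu)$ survives at least one of the two shears.

\smallskip\noindent\emph{Step 3: the colimit.}
Suppose $\xi\ne0$. Choose an epimorphism $(\lambda,\mu):G\to\Z^2$. By \eqref{inj}, used twice, we may change the signs of $\lambda$ and $\mu$ so that $r(\lambda,\mu)\ne0$. Step 2 then gives an infinite sequence of shears $s_1,s_2,\dots$ and functors
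$$
\cS_\lambda\otimes\cS_\mu=\cC_0\xrightarrow{s_1^*}\cC_1\xrightarrow{s_2^*}\cC_2\longrightarrow\cdots
$$
along which $r(\lambda,\mu)$ never dies. By (A), the colimit $\cC_\infty$ has $T_{q-2}(\cC_\infty)\ne0$.

The images of the objects $S_x$ of $\cC_0$ generate each $\cC_k$, and we keep their names. Let $u_k$ and $v_k$ be the columns of the matrix $s_1\cdots s_k$. By \eqref{range}, $\hom(S_x,S_y)$ vanishes in $\cC_k$ unless $x-y$ is one of $0,u_k,v_k,u_k+v_k$. The columns are nonzero with nonnegative entries, and each step adds one column to the other. So $u_k+v_k$ tends to infinity, each column is eventually constant or tends to infinity, and at most one is eventually constant. Let $w$ be that constant value, or $w=0$ if there is none.

In $\cC_\infty$ we then have $\hom(S_x,S_y)=0$ unless $x-y\in\{0,w\}$. Thus the cosets of $\Z w$ in $\Z^2$ index pairwise orthogonal subcategories, which generate $\cC_\infty$ and are permuted transitively by $G$. So $\cC_\infty$ is induced from $(\lambda,\mu)^{-1}(\Z w)\in\cF$. This gives $T_*(\cC_\infty)=0$, a contradiction.
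\end{proof}

\begin{remark}
Step 3 adapts an idea of Farrell \cite{F}: a class in $NK_*R$ dies on restriction from $R[t]$ to $R[t^m]$ for large $m$. Here the subrings $R[t^m]$ are replaced by ever thinner cones in $\Z^2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{quinn}(1), $K_qR[\Z^n]=H^{\Z^n}_q(E_\vc;\bfK)$. The group $H^{\Z^n}_q(E_1;\bfK)$ is the homology of the $n$-torus with coefficients in $K(R)$, so it equals $\bigoplus_i\binom ni K_{q-i}R$. Remark \ref{split} and Theorem \ref{Zn} now give the first isomorphism. The second follows from Theorems \ref{dihedral} and \ref{quinn}(2) by the exact sequence of a triple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} A. A. Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

\bibitem{BGT} A. J. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013), 733--838.

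\bibitem{BKW} U. Bunke, D. Kasprowski and C. Winges, \emph{On the Farrell--Jones conjecture for localising invariants}, arXiv:2111.02490.

\bibitem{D} J. F. Davis, \emph{Some remarks on Nil groups in algebraic $K$-theory}, arXiv:0803.1641.

\bibitem{DKR} J. F. Davis, Q. Khan and A. Ranicki, \emph{Algebraic $K$-theory over the infinite dihedral group: an algebraic approach}, Algebr. Geom. Topol. 11 (2011), 2391--2436.

\bibitem{DL} J. F. Davis and W. L\"uck, \emph{Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory 15 (1998), 201--252.

\bibitem{DQR} J. F. Davis, F. Quinn and H. Reich, \emph{Algebraic $K$-theory over the infinite dihedral group: a controlled topology approach}, J. Topol. 4 (2011), 505--528.

\bibitem{F} F. T. Farrell, \emph{The nonfiniteness of Nil}, Proc. Amer. Math. Soc. 65 (1977), 215--216.

\bibitem{FJ} F. T. Farrell and L. E. Jones, \emph{Isomorphism conjectures in algebraic $K$-theory}, J. Amer. Math. Soc. 6 (1993), 249--297.

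\bibitem{G} D. Grayson, \emph{Higher algebraic $K$-theory II (after Daniel Quillen)}, Lecture Notes in Math. 551, Springer, 1976, 217--240.

\bibitem{KK} D. Kirstein and C. Kremer, \emph{A twisted Bass--Heller--Swan decomposition for localising invariants}, arXiv:2410.22877.

\bibitem{LT} M. Land and G. Tamme, \emph{$K$-theory and pushouts}, arXiv:2304.12812.

\bibitem{LS} W. L\"uck and W. Steimle, \emph{A twisted Bass--Heller--Swan decomposition for the algebraic $K$-theory of additive categories}, Forum Math. 28 (2016), 129--174.

\bibitem{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012), 497--555.

\bibitem{Q} F. Quinn, \emph{Algebraic $K$-theory over virtually abelian groups}, J. Pure Appl. Algebra 216 (2012), 170--183.

\bibitem{S} M. Schlichting, \emph{Negative $K$-theory of derived categories}, Math. Z. 253 (2006), 97--134.

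\bibitem{W} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978), 135--256.

\end{thebibliography}

\end{document}
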